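# A short proof of the Schulze–Walther theorem on GKZ systems and direct images

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schulze and Walther proved that an $A$-hypergeometric system is the Fourier transform of a twisted direct image from the torus exactly when its parameter is not strongly resonant. We give an elementary, self-contained proof of both directions, for the module and for its Euler–Koszul complex. A formal exponential conjugates the Euler operators into degree operators. Sufficiency then comes from a polynomial vanishing on a set of degrees, and necessity from comparing Taylor coefficients.

## 1. The theorem

Let $A=(a_{ij})$ be an integer $d\times n$ matrix whose columns $a_1,\dots,a_n$ generate $\mathbb Z^d$, and fix $\beta\in\mathbb C^d$. We do not assume that $\mathbb NA$ is pointed. A bar denotes Zariski closure in $\mathbb C^d$.

Let $D$ be the Weyl algebra in $x_1,\dots,x_n,\partial_1,\dots,\partial_n$. Grade $R=\mathbb C[y_1,\dots,y_n]$ by $\deg y_j=a_j$, and embed it in $D$ by $y_j\mapsto\partial_j$. For a $\mathbb Z^d$-graded $R$-module $V$, put $\deg V=\{c:V_c\ne0\}$. The basic examples are
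$$S=\mathbb C[\mathbb NA]=R/I_A\ \subseteq\ L=\mathbb C[t_1^{\pm1},\dots,t_d^{\pm1}],$$
where $\deg t^c=c$ and $y_j$ acts as $t^{a_j}$. With $E_i=\sum_j a_{ij}x_j\partial_j$, the hypergeometric system is
$$M_A(\beta)=D\Big/\Big(DI_A+\sum_iD(E_i-\beta_i)\Big).$$

**The Euler–Koszul complex.** Identify $D\otimes_RV$ with the space $V[x]$ of polynomials with coefficients in $V$. Then $\partial_j$ acts as $\partial/\partial x_j+y_j$, where $y_j$ acts on coefficients. Let $\delta_i$ act on coefficients by multiplying $V_c$ by $c_i$, and put
$$\nabla_i=\delta_i+\sum_ja_{ij}x_jy_j .$$
These are the commuting $D$-linear Euler endomorphisms of [MMW, SW]. Indeed, for $m\in V_c$,
$$\nabla_i(x^um)=\big(E_i+(c-Au)_i\big)\,x^um.$$

Write $K(V)$ for the Koszul complex of $\nabla_1-\beta_1,\dots,\nabla_d-\beta_d$ on $V[x]$, and $H_\bullet(V)$ for its homology. The functor $K$ is exact. On $S[x]=D/DI_A$ the operator $\nabla_i$ is right multiplication by $E_i$, so $H_0(S)=M_A(\beta)$.

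**The direct image.** Let $\phi:T=\operatorname{Spec}L\to Y=\operatorname{Spec}R$ be given by $y_j=t^{a_j}$. Put
$$\mathcal M(\beta)=D_T\Big/\sum_iD_T(\partial_{t_i}t_i+\beta_i),\qquad G(\beta)=\operatorname{FL}\phi_+\mathcal M(\beta).$$
The Fourier transform $\operatorname{FL}$ identifies $D_Y$ with $D$ by $y_j\mapsto\partial_j$ and $\partial_{y_j}\mapsto-x_j$.

**Strong resonance.** Let $B_j=\mathbb NA\setminus(a_j+\mathbb NA)=\deg(S/y_jS)$, and define
$$\operatorname{sRes}_j(A)=\bigcup_{k\ge1}\big(\overline{B_j}-ka_j\big),\qquad \operatorname{sRes}(A)=\bigcup_{j=1}^n\operatorname{sRes}_j(A).$$
This is the definition of [SW], whose grading has the opposite sign. The intersection over $j$ printed there is a misprint. Their proof and their Example 4.1 use the union, as does later work such as [St].

**Theorem 1.** *For each $j$, the following are equivalent.*

- (a) *$\beta\notin\operatorname{sRes}_j(A)$.*
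- (b) *Left multiplication by $\partial_j$ is a quasi-isomorphism of $K(S)$.*
- (c) *Left multiplication by $\partial_j$ is surjective on $M_A(\beta)$.*

**Theorem 2.** *The complex $K(L)$ represents $G(\beta)$ and has homology only in degree $0$. The following are equivalent.*

1. *$\beta\notin\operatorname{sRes}(A)$.*
2. *The natural map $K(S)\to K(L)$ is a quasi-isomorphism.*
3. *The natural map $\iota:M_A(\beta)\to H_0(L)=G(\beta)$ is an isomorphism.*
4. *The map $\iota$ is surjective.*
5. *$K(S)$ and $G(\beta)$ are isomorphic in the derived category of $D$-modules.*
6. *$M_A(\beta)$ and $G(\beta)$ are isomorphic $D$-modules.*

These statements contain the main results of [SW]: Theorem 3.5 and Corollary 3.7, together with Proposition 2.1. The first two are also cited as Theorem 3.6 and Corollary 3.8.

## 2. Known proofs, and what is new

Gel'fand, Kapranov and Zelevinsky proved the isomorphism for homogeneous $A$ and nonresonant $\beta$ [GKZ, Theorem 4.6].

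Schulze and Walther found the exact criterion for pointed $A$. They give two proofs of its central step. One decomposes the cokernel of $\partial_j$ into infinitely many Euler–Koszul complexes for a smaller matrix. The other applies their theory of weakly toric modules to $S[y_j^{-1}]/S$ [SW, Theorem 5.4, Remark 5.5(3)].

Both proofs rest on the vanishing criterion of Matusevich, Miller and Walther [MMW, Proposition 5.3]. It says that for a toric module $V$,
$$H_0(V)=0\iff H_\bullet(V)=0\iff\beta\notin\overline{\deg V}.$$
Fang gives a compact proof of this criterion without pointedness [Fa, Lemma 3.4]. It filters $V$ by shifted face rings, reduces to smaller matrices, and quotes the nonvanishing of hypergeometric systems from [Ad]. I know of no earlier proof of the full theorem that avoids this machinery.

Direct arguments are known for weaker statements.

- Adolphson and Sperber prove (2) for nonresonant $\beta$, using a filtration and a homotopy for each facet of the cone [AS, Proposition 2.3].
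- Beukers, following Dwork, inverts contiguity operators for nonresonant $\beta$ [Be, Theorem 2.1].
- Fu proves an analogue of (2) for the saturated semigroup and a suitable integer translate of $\beta$, using logarithmic de Rham complexes on toric varieties [Fu]. For the exact criterion he quotes [SW].

**What is new is the proof.** Lemma 3 below obtains both vanishing and nonvanishing directly from one identity, for arbitrary graded modules. It uses no faces, toric filtrations, induction, change of matrix, holonomicity or rank theorem. Beyond the definitions, the paper needs only Dickson's lemma and basic homological algebra. No result about hypergeometric systems is assumed.

Several ingredients have earlier sources. The exponential twist is Dwork's [Dw] and appears as a formal identity in [AS]. The use of $S[y_j^{-1}]/S$ is from [SW]. Polynomials vanishing on the difference of two translates of $\mathbb NA$ occur as $b$-ideals in [SST, Sa]. The sets $w+\mathbb N^F$ and the falling factorials below are familiar from standard pairs and distractions [SST].

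## 3. The key lemma

Put $f=\sum_jx_jy_j$. The operator $e^f=\sum_{u\in\mathbb N^n}x^uy^u/u!$ is an automorphism of the space $V[[x]]$ of formal power series with coefficients in $V$. Since $\delta_iy^u=y^u(\delta_i+(Au)_i)$, we have
$$e^f\,\nabla_i=\delta_i\,e^f. \tag{3.1}$$

We also need the shape of the degree set of a cyclic module. For $F\subseteq\{1,\dots,n\}$, let $\mathbb N^F\subseteq\mathbb C^F\subseteq\mathbb C^n$ denote the vectors supported in $F$. Let $m\in V_c$ and $U=\{u\in\mathbb N^n:y^um\ne0\}$, so that $\deg(Rm)=c+AU$.

The complement of $U$ is stable under adding $\mathbb N^n$. By Dickson's lemma it has finitely many minimal elements $r$. Thus $U$ is defined by finitely many conditions of the form "$u_j<r_j$ for some $j$". It is therefore a finite union of sets obtained by fixing some coordinates, that is, of sets $w+\mathbb N^F$. Hence
$$\overline{\deg(Rm)}\ \text{ is a finite union of spaces }\ c+Aw+A\mathbb C^F\ \text{ with }\ w+\mathbb N^F\subseteq U. \tag{3.2}$$

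**Lemma 3.** *Let $V$ be any graded $R$-module.*

- (i) *If $\beta\notin\overline{\deg V}$, then $K(V)$ is exact.*
- (ii) *If $m\in V_c$ and $\beta\in\overline{\deg(Rm)}$, then the class $[m]\in H_0(V)$ is nonzero.*

*Proof.* (i) Choose $p\in\mathbb C[s_1,\dots,s_d]$ vanishing on $\deg V$, with $p(\beta)=1$. Then $p(\delta)=0$, so $p(\nabla)=0$ by (3.1). Writing $1-p=\sum_i(s_i-\beta_i)q_i$ gives
$$\sum_i(\nabla_i-\beta_i)\,q_i(\nabla)=\operatorname{id}.$$
So $\sum_iq_i(\nabla)\,e_i\wedge$ is a contracting homotopy of $K(V)=V[x]\otimes\bigwedge^\bullet\mathbb C^d$, where $e_1,\dots,e_d$ is the standard basis.

(ii) Choose a space in (3.2) that contains $\beta$. Since $[y^wm]=\partial^w[m]$, we may replace $m$ by $y^wm$ and assume $w=0$. Then $\beta=c+Av$ for some $v\in\mathbb C^F$, and $m$ is nonzero in the graded module $V'=V[y_j^{-1}:j\in F]$.

Suppose that $m=\sum_i(\nabla_i-\beta_i)g_i$ with $g_i=\sum_rx^rg_{i,r}\in V[x]$. By (3.1),
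$$e^fm=\sum_i(\delta_i-\beta_i)\,e^fg_i .$$
For $u\in\mathbb N^F$, compare the coefficients of $x^u/u!$, viewed in $V'$. The coefficient in $e^fm$ is $y^um$. The coefficient in $e^fg_i$ is $y^uP_i(u)$, where
$$P_i(u)=\sum_{r\in\mathbb N^F}\Big(\prod_{j\in F}u_j(u_j-1)\cdots(u_j-r_j+1)\Big)\,y^{-r}g_{i,r}.$$
The sum is finite, so $P_i$ is a polynomial in $u$ with coefficients in $V'$. Moving $y^u$ past $\delta_i$ and cancelling it gives
$$m=\sum_i\big(\delta_i+(Au)_i-\beta_i\big)P_i(u).$$
This polynomial identity holds on $\mathbb N^F$, hence on $\mathbb C^F$. At $u=v$ it reads
$$m=\sum_i(\delta_i-c_i)P_i(v).$$
The right side has zero component in degree $c$, while $m$ is a nonzero element of $V'_c$. This is a contradiction. ∎

## 4. The direct image

We prove the first sentence of Theorem 2 from the definition
$$\phi_+\mathcal M=R\phi_*\big(D_{Y\leftarrow T}\otimes^{\mathbb L}_{D_T}\mathcal M\big)$$
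[HTT, §§1.3, 1.5]. Since $T$ and $Y$ are affine, we work with global sections.

**$K(L)$ represents $G(\beta)$.** Identify $D_{T\to Y}=L\otimes_RD_Y$ with $L[x]$ by $g\otimes\partial_y^u\mapsto x^ug$. By the chain rule, $t_i\partial_{t_i}$ acts on the left as $\nabla_i$. On the right, $\partial_{y_j}$ acts as $x_j$, and $y_j$ acts as $\partial/\partial x_j+t^{a_j}$.

The bimodule $D_{Y\leftarrow T}$ is obtained by transposing both actions, using the volume forms $dt_1\cdots dt_d$ and $dy_1\cdots dy_n$. Transposition fixes functions, negates coordinate derivatives and reverses products. So the Fourier transform of $D_{Y\leftarrow T}$ is the $D$-module $L[x]$ of Section 1, with $-\partial_{t_i}t_i$ acting on the right as $\nabla_i$.

The ring $D_T$ is a free right module over the polynomial ring $\mathbb C[t_1\partial_{t_1},\dots,t_d\partial_{t_d}]$, with basis $\{t^c\}$. Hence the Koszul complex of right multiplication by the $-\partial_{t_i}t_i-\beta_i$ on $D_T$ is a free resolution of $\mathcal M(\beta)$. Tensoring it with $L[x]$ over $D_T$ gives $K(L)$.

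**$K(L)$ has no higher homology.** Put $\theta_j=x_j\partial_j$. The operators $x^u\partial^u$ form a vector space basis of $\mathbb C[\theta]$, and $x^u\partial^u\cdot t^c=x^ut^{c+Au}$. So $L[x]$ is a free $\mathbb C[\theta]$-module with basis $\{t^c\}_{c\in\mathbb Z^d}$.

By $D$-linearity, $\nabla_i-\beta_i$ acts on the summand $\mathbb C[\theta]t^c$ as multiplication by $E_i+c_i-\beta_i$. The $E_i$ are linearly independent linear forms in $\theta$, so these elements form a regular sequence. Thus $H_k(L)=0$ for $k>0$. ∎

## 5. Proof of the equivalences

We begin with three observations.

First, let $h\in R$. On $V[x]$, the operator $h(\partial)-h(y)$ lowers the degree in $x$ and commutes with $h(y)$. Therefore:

> **(A)** If $h$ is bijective, respectively locally nilpotent, on $V$, then so is $h(\partial)$ on $V[x]$, and hence on $H_\bullet(V)$.

Second, let $m_{j,k}$ be the class of $t^{-ka_j}$ in $L/S$. Telescoping along the chain $\mathbb NA\subseteq\mathbb NA-a_j\subseteq\mathbb NA-2a_j\subseteq\cdots$ gives
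$$\deg(Rm_{j,k})=(\mathbb NA-ka_j)\setminus\mathbb NA=\bigcup_{l=1}^k(B_j-la_j).$$
Taking closures, we get:

> **(B)** $\operatorname{sRes}_j(A)=\bigcup_{k\ge1}\overline{\deg(Rm_{j,k})}$.

Third, the image of $\iota:H_0(S)\to H_0(L)$ maps to zero in $H_0(L/S)$. So (B) and Lemma 3(ii), applied to $V=L/S$, give:

> **(C)** If the image of $\iota$ contains $[t^{-ka_j}]$ for all $k\ge1$, then $\beta\notin\operatorname{sRes}_j(A)$.

### Proof of Theorem 1

(a)⇒(b). By (B) and Lemma 3(i), every $K(Rm_{j,k})$ is exact. So is their increasing union $K(S[y_j^{-1}]/S)$. Hence $H_\bullet(S)\cong H_\bullet(S[y_j^{-1}])$ as $D$-modules, and $\partial_j$ is bijective on the latter by (A).

(b)⇒(c). Take $H_0$.

(c)⇒(a). Given $k$, write $[1]=\partial_j^kz$ in $M_A(\beta)$. In $H_0(L)$ we then have
$$\partial_j^k\,\iota(z)=[1]=\partial_j^k\,[t^{-ka_j}].$$
By (A), $\iota(z)=[t^{-ka_j}]$. Now apply (C). ∎

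### Proof of Theorem 2

(1)⇒(2). The operator $\partial_1\cdots\partial_n$ is bijective on $H_\bullet(S)$ by Theorem 1, and on $H_\bullet(L)$ by (A). By the long exact sequence and the five lemma, it is bijective on $H_\bullet(L/S)$.

Since $\mathbb ZA=\mathbb Z^d$, the product $y_1\cdots y_n$ is locally nilpotent on $L/S$. By (A), $\partial_1\cdots\partial_n$ is therefore also locally nilpotent on $H_\bullet(L/S)$. Hence $H_\bullet(L/S)=0$, which is (2).

The implications (2)⇒(3)⇒(4) are immediate, and (4)⇒(1) follows from (C).

The implications (2)⇒(5)⇒(6) follow from Section 4. Finally, if (6) holds, then every $\partial_j$ is bijective on $M_A(\beta)\cong H_0(L)$ by (A). Theorem 1 then gives (1). ∎

## 6. Complements

Nothing in this section is needed above.

**The vanishing criterion for all graded modules.** Let $\operatorname{qdeg}V$ be the union of the sets $\overline{\deg(Rm)}$ over all homogeneous $m\in V$. Equivalently, as in [St], it is the union of the sets $\overline{\deg W}$ over all finitely generated graded submodules $W$. Since $K(V)$ is the directed union of the $K(W)$, Lemma 3 gives
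$$H_0(V)=0\iff H_\bullet(V)=0\iff\beta\notin\operatorname{qdeg}V$$
for every graded $R$-module $V$. This contains the toric criterion quoted in Section 2 and its weakly toric extension in [SW, Theorem 5.4].

**An explicit inverse.** Let $\beta\notin\operatorname{sRes}(A)$ and $c\in\mathbb Z^d$. Since $H_0(L/S)=0$, Lemma 3(ii) shows that some polynomial $p$ vanishes on $(c+\mathbb NA)\setminus\mathbb NA$ and has $p(\beta)=1$. The proof of Lemma 3(i), applied to the submodule of $L/S$ generated by $t^c$, shows that $p(\nabla)t^c\in S[x]$. Since $p(\nabla)$ acts as the identity on $H_0(L)$,
$$\iota^{-1}[t^c]=[\,p(\nabla)t^c\,].$$

**Every $G(\beta)$ is hypergeometric.** We also recover the shift corollary of [SW]. Put $\varepsilon=a_1+\dots+a_n$.

**Corollary 4.** *For every $\beta\in\mathbb C^d$ and all integers $k\gg0$, we have $\beta+k\varepsilon\notin\operatorname{sRes}(A)$ and $G(\beta)\cong M_A(\beta+k\varepsilon)$.*

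*Proof.* Apply (3.2) to $1\in S/y_jS$. It shows that $\overline{B_j}$ is a finite union of spaces $b+A\mathbb C^F$ with $b+A\mathbb N^F\subseteq B_j$.

Suppose the first assertion fails. Then for one $j$ and one such space, there are infinitely many $k$ with
$$\beta+k\varepsilon+l_ka_j\in b+A\mathbb C^F\qquad\text{for some integer }l_k\ge1.$$
Choose $k<k'$ among them with $l_k\le l_{k'}$. The vector $(k'-k)\varepsilon+(l_{k'}-l_k)a_j$ lies in both $a_j+\mathbb NA$ and $A\mathbb C^F$. Being integral, it has a positive integer multiple of the form $Au-Au'$ with $u,u'\in\mathbb N^F$. Then $b+Au\in a_j+\mathbb NA$, which contradicts $b+Au\in B_j$.

For the second assertion, $\mathcal M(\beta)=L\cdot t^{-\beta-(1,\dots,1)}$ depends up to isomorphism only on $\beta$ modulo $\mathbb Z^d$. So $G(\beta)\cong G(\beta+k\varepsilon)$, and Theorem 2 applies. ∎
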